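# The Hilton–Zhao core theorem for cores of linear maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The core of a graph of maximum degree Δ is the subgraph induced by its vertices of degree Δ. Using pseudo-multifans and lollipops, Cao, Chen, Jing and Shan proved that a Δ-critical graph with Δ ≥ 4 is overfull if its core has maximum degree at most 2. We prove the same conclusion whenever the core has maximum degree at most Δ/4000, with no assumption on the number of vertices. The main tool is an adjacency theorem that extends the lollipop method to all class 2 graphs.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. A graph $G$ of maximum degree $\Delta$ is *class 2* if $\chi'(G)=\Delta+1$. An edge $e$ of such a graph is *critical* if $G-e$ is $\Delta$-edge-colourable. A class 2 graph is *$\Delta$-critical* if all its proper subgraphs are $\Delta$-edge-colourable.

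A subgraph $H$ is *$\Delta$-overfull* if $|E(H)|>\Delta\lfloor |V(H)|/2\rfloor$, and $G$ is *overfull* if this holds for $H=G$. We write $G_\Delta$ for the core and $n$ for the order of $G$. Given an edge colouring, a vertex set is *elementary* if no colour is missing at two of its vertices.

### Previous results

Hilton and Zhao [8] conjectured that a connected class 2 graph with $\Delta\ge4$ and $\Delta(G_\Delta)\le2$ is overfull. Cranston and Rabern [7] proved the case $\Delta=4$.

Cao, Chen, Jing and Shan [1] developed pseudo-multifans and lollipops for this problem. Their main results [1, Theorems 2.5, 2.6 and 2.8] all assume $\Delta(G_\Delta)\le 2$. In [2] they used them to show that, for each core vertex $r$, *some* colouring of some $G-rs$ makes the neighbourhood of $r$ elementary. They then proved the whole conjecture. To my knowledge, 2 is the largest core degree for which overfullness was known without an assumption on $n$.

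More is known for dense graphs. A $\Delta$-critical graph is overfull in each of the following cases:

- $\delta(G_\Delta)\le2$ and $\Delta>n/2+1$ (Cao, Chen and Shan [4]);
- $\delta(G_\Delta)\le k$ and $\Delta\ge 2n/3+3k/2$ (Cao, Chen, Jing and Shan [3]);
- $n$ is sufficiently large and $\Delta\ge2\lfloor (n-1)/8\rfloor$ (Chen, Folz and Shan [5]).

The last result settles the Overfull Conjecture for large graphs. None of the three applies when $n$ is much larger than $\Delta$, even if $\Delta(G_\Delta)=3$.

### New results

**Theorem 1.** *Every $\Delta$-critical graph $G$ with $\Delta(G_\Delta)\le\Delta/4000$ is overfull.*

Every class 2 graph has a $\Delta$-critical subgraph, whose core lies in the original core. Also, $\Delta$-overfull subgraphs can be detected in polynomial time by odd-cut methods [9]. This gives the following.

**Corollary.** *A graph $G$ with $\Delta(G_\Delta)\le\Delta/4000$ is class 2 if and only if it has a $\Delta$-overfull subgraph. The chromatic index of such graphs can be computed in polynomial time.*

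The linear order is best possible, because for every $\Delta\ge3$ there is a class 2 graph with no $\Delta$-overfull subgraph [5]. The constant is not optimised, and Theorem 1 does not recover the theorem of [2] for $\Delta<8000$.

Our replacement for the theorems of [1] holds in every class 2 graph and for every colouring, at the cost of a few exceptional vertices. Call a vertex *small* if its degree in $G$ is less than $\Delta$.

**Theorem 2.** *Let $ru$ be a critical edge of a class 2 graph $G$, and suppose that $r$ has at most $k$ neighbours of degree $\Delta$ other than $u$. Let $N$ be the set of small neighbours of $u$ other than $r$. Take any $\Delta$-edge-colouring of $G-ru$, and choose a colour $f(v)$ missing at each $v\in N$. Then*
$$|N|-|f(N)|\le 8k+3 .$$
*In particular, $N$ can be made elementary by deleting at most $16k+6$ vertices.*

The last sentence follows by taking a maximal family of disjoint pairs in $N$ that share a missing colour. The displayed inequality also holds for every subset of $N$.

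Section 3 proves Theorem 2. Sections 4 and 5 show that a graph as in Theorem 1 has at most about $2\Delta$ vertices. At that point [5] would finish the proof for sufficiently large $\Delta$. Section 6 gives a direct argument instead, which yields the explicit constant.

## 2. Conventions

Let $H$ be a loopless multigraph of maximum degree at most $\Delta$. Attach $\Delta-d_H(v)$ half-edges, called *tokens*, to each vertex $v$. A *colouring* assigns colours from $\{1,\dots,\Delta\}$ to the edges and tokens so that each vertex sees each colour exactly once. Thus tokens record missing colours. We write $\varphi$ for the current colouring.

An *$(a,b)$-chain* is a component formed by the edges and tokens coloured $a$ or $b$. It is a cycle, or a path with a token at each end. *Swapping* a chain interchanges its two colours. Tokens of distinct colours $a,b$ are *linked* if they are the ends of one $(a,b)$-chain.

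We use Vizing's theorem, Tutte's 1-factor theorem, and two standard facts (see [10]).

**Fan lemma.** *Let $rw_0$ be a critical edge of a class 2 graph $G$, and colour $G-rw_0$. Let $w_0,\dots,w_j$ be distinct neighbours of $r$ such that $\varphi(rw_i)$ is missing at $w_{i-1}$ for $1\le i\le j$. Then $\{r,w_0,\dots,w_j\}$ is elementary, and every token at any $w_i$ is linked to every token at $r$.*

**Vizing's Adjacency Lemma (VAL).** *If $xy$ is an edge of a $\Delta$-critical graph, then $x$ has at least $\Delta-d(y)+1$ neighbours of degree $\Delta$ other than $y$. In particular, every vertex has at least two neighbours of degree $\Delta$.*

## 3. Proof of Theorem 2

Fix a token $h$ at $r$ and a token at $u$. We may assume that their colours are 1 and 2, respectively. Mark one token at every small vertex $v\notin\{r,u\}$, using the token of the chosen colour when $v\in N$. From now on, $f(v)$ is the current colour of the marked token.

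Call $v$ *locked* if its marked token is linked to $h$. Distinct locked vertices have distinct $f$-values, and these values are missing at neither $r$ nor $u$.

For $a\ne1$, let $\rho_a$ be the operation that swaps all $(1,a)$-chains except the one through $r$. It has the following properties.

- It changes nothing at $r$ and, by the fan lemma, no token at $u$.
- If $f(v)=a$, it changes $f(v)$ to 1 exactly when $v$ is not locked.
- If $u$ misses $a$, it interchanges the values 1 and $a$ of $f$ everywhere.

The colour of an edge $rw$ is *open* if $w$ is small, and *stopping* otherwise. At most $k$ colours are stopping.

For a colour $c$ on an edge at $r$, define a sequence $X(c)=(w_1,w_2,\dots)$ by
$$\varphi(rw_1)=c,\qquad \varphi(rw_{i+1})=f(w_i).$$
It ends when $w_i$ has degree $\Delta$ or $f(w_i)$ is missing at $r$. It could be infinite, but the segment up to the first occurrence of any vertex has no repetitions. If $u$ misses $c$, the fan lemma applies to $u$ followed by such a segment.

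**Lemma 3.1.** *Let $x\in N$ have $f(x)\in\{1,2\}$, and put $c=\varphi(ux)$. Then $c\notin\{1,2\}$ and $c$ occurs on an edge at $r$. If $t$ is the first vertex of $X(c)$ with $f(t)\in\{1,2\}$, then $f(t)=f(x)$.*

*Proof.* The $(1,2)$-chain from $u$ ends at $r$, so $c\notin\{1,2\}$. Applying $\rho_2$ if necessary, assume $f(x)=2$. The edge $ux$ and two tokens form a $(2,c)$-chain. Swap it. Now $u$ misses $c$, so $r$ does not. The segment of $X(c)$ up to $t$ is unchanged, so the fan lemma excludes $f(t)=1$. ∎

The next lemma concerns a lollipop with two tails.

**Lemma 3.2.** *Let $x,x'\in N$ have $f(x)=1$ and $f(x')=2$. Put $c=\varphi(ux)$ and $c'=\varphi(ux')$. For $d\in\{2,c,c'\}$, no small vertex $t$ of $X(d)$ has $f(t)\in\{1,2,c,c'\}$.*

*Proof.* Suppose that $t$ is the first such vertex. For an ordering $p,q,s$ of $2,c,c'$, say that the colouring is in *position* $(p;q,s)$ if:

- $u$ misses $p$;
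- one of $x,x'$ has $f$-value 1 and is joined to $u$ by colour $q$;
- the other has $f$-value $p$ and is joined to $u$ by colour $s$.

In this position, the $(p,s)$-chain through $u$ has a single edge. Let $\tau$ denote its swap. Then
$$\rho_p:(p;q,s)\mapsto(p;s,q),\qquad \tau:(p;q,s)\mapsto(s;q,p).$$
So all six positions can be reached. These moves preserve the segment of $X(d)$ up to $t$, and they keep $f(t)$ in $\{1,2,c,c'\}$.

Move to a position with $p=d$. By the fan lemma, $f(t)\notin\{1,d\}$, and so $t\notin\{x,x'\}$. Applying $\rho_d$ if necessary, we reach the position $(d;g,g')$ with $g=f(t)$.

Apply $\tau$ and then $\rho_{g'}$, reaching $(g';d,g)$ with $f(t)=g$. The $(g,g')$-chain through $u$ now has a single edge and avoids $t$. Swap the $(g,g')$-chain through $t$. This preserves the position and gives $f(t)=g'$. It also preserves the segment, whose edges to $r$ have colour $d$ or colours outside $\{1,2,c,c'\}$.

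Finally apply $\rho_{g'}$ and then $\tau$. Now $u$ misses $d$ and $f(t)=1$, contradicting the fan lemma. ∎

A *ladder of height $m\ge0$* consists of vertices $x_1,\dots,x_m\in N$, small neighbours $t_1,\dots,t_m$ of $r$, and distinct colours
$$1,\quad c_0=2,\quad c_1,\dots,c_m,\quad a_1,\dots,a_m,$$
such that $c_m$ is open and, for $1\le i\le m$,
$$\varphi(ux_i)=c_i,\qquad \varphi(rt_i)=c_{i-1},\qquad f(x_i)=f(t_i)=a_i,\qquad x_i\ne t_i .$$
We call $(x_i,t_i)$ the $i$th *rung*, and write $K$ for the set of ladder colours. The first $j$ rungs form a ladder. The operations $\rho_2$ and $\rho_b$ with $b\notin K$ preserve the ladder.

**Lemma 3.3.** *In any ladder, every $t_i$ is locked. Hence $\rho_{a_i}$ changes $f(v)$ to 1 for every $v\neq t_i$ with $f(v)=a_i$, and in particular for $v=x_i$.*

*Proof.* We use induction on $i$, over all ladders. The case $i=1$ is the fan lemma. Suppose that $t_{i+1}$ is not locked. Apply $\rho_{a_{i+1}}$ and then $\rho_2$. Now $f(t_{i+1})=2$, and the first $i$ rungs are intact. By induction, applying $\rho_{a_i}$ gives $f(x_i)=1$. Since $t_{i+1}$ is the first vertex of $X(c_i)$, this contradicts Lemma 3.1. ∎

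**Lemma 3.4.** *Suppose that there is a ladder of height $m$ and a vertex $x\in N$ with $f(x)\in\{1,2\}$. Then every small vertex $t$ in $X(c_0),\dots,X(c_m)$ is locked and has $f(t)\notin\{c_0,\dots,c_m\}$. Moreover, $m\le k-1$.*

*Proof.* Let $t$ be the first counterexample in some $X(c_i)$, and put $b=f(t)$. Each earlier vertex $t'$ is locked. So $f(t')\notin\{1,2\}$, and $f(t')=a_j$ only if $t'=t_j$.

Below, we apply $\rho_{a_j}$ only while the first $j$ rungs are intact, and we apply $\rho_b$ with $b\notin K$ only as the first move. The earlier vertices therefore keep their $f$-values, and $t$ stays in $X(c_i)$.

*Case 1: $b\in\{1,2\}$ or $b\notin K$.* Then $t$ is not locked, so $i\ge1$ by the fan lemma. Apply $\rho_b$ if $b\notin K$, and then $\rho_2$ if necessary, to get $f(t)=2$. Now $\rho_{a_i}$ gives $f(x_i)=1$, contradicting Lemma 3.1.

*Case 2: $b\in\{a_j,c_j\}$ for some $j\ge1$.* If $b=a_j$, then $t$ is not locked, so $t\ne t_j$.

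If $i\in\{0,j\}$, make $f(x)=2$ using $\rho_2$ if necessary, and then apply $\rho_{a_j}$. Now $f(x_j)=1$ and $f(t)\in\{1,c_j\}$. This contradicts Lemma 3.2 for $x_j$ and $x$.

Otherwise let $p=\max(i,j)$ and $q=\min(i,j)$. Apply $\rho_{a_p},\rho_2,\rho_{a_q}$ in this order. Now $f(x_q)=1$, $f(x_p)=2$ and $f(t)\in\{1,2,c_j\}$. This contradicts Lemma 3.2 for $x_q$ and $x_p$.

This proves the first assertion. Consequently, for any term $w$ of these sequences, the colour $\varphi(rw)$ either identifies $w$ as the first term of one particular $X(c_i)$, or determines its predecessor. Tracing backwards shows that no vertex occurs twice, whether in one sequence or in two. So the sequences are finite and disjoint. The $f$-value of a locked vertex is not missing at $r$, so each sequence ends at a vertex of degree $\Delta$. Hence $m+1\le k$. ∎

*Proof of Theorem 2.* Suppose that initially $|N|-|f(N)|\ge8k+4$. We build ladders of increasing height while maintaining
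$$|N|-|f(N)\setminus K|\ge 8k+3. \tag{1}$$

**Selection.** Suppose that we have a ladder of height $m\le k$ satisfying (1). Let $t_{m+1}$ be the small vertex with $\varphi(rt_{m+1})=c_m$. Discard the following vertices $v\in N$.

1. Those that are locked and have $f(v)\notin K$. There are at most $|f(N)\setminus K|$ of these.
2. For each $j\ge1$, those with $f(v)=a_j$ such that $v=t_j$ or $v$ lies on the $(1,a_j)$-chain through $x_j$. There are at most $3m$ in total, including all the $x_j$.
3. For each $j\ge1$, those with $f(v)=c_j$ whose $(1,c_j)$-chain contains $r$ or $u$. There are at most $3m$ in total, since the chain through $r$ has $h$ as one end.
4. Those for which $\varphi(uv)$ is stopping or lies in $\{1,a_1,\dots,a_m,f(t_{m+1})\}$. There are at most $k+m+2$.

Since $7m+k+2<8k+3$, some vertex $v$ remains. Put $c=\varphi(uv)$, so that $c\notin K$.

If $f(v)\notin\{1,2\}$, swap the $(1,f(v))$-chain through $v$. By items 1–3, this chain avoids $r$ and the swap preserves the ladder. Then use $\rho_2$ if necessary to get $f(v)=1$. These moves do not involve colour $c$, so still $\varphi(uv)=c\ne f(t_{m+1})$. By Lemma 3.1 and item 4, $c$ is open.

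**Extension.** By Lemma 3.4, $m\le k-1$, the vertex $t_{m+1}$ is locked, and $a_{m+1}:=f(t_{m+1})$ is not in $\{1,c_0,\dots,c_m\}$. It also differs from $a_1,\dots,a_m$, since $t_1,\dots,t_m$ are locked.

Apply $\rho_{a_{m+1}}$. The chain through $r$ ends at $t_{m+1}$, so now $f(v)=f(t_{m+1})=a_{m+1}$. Taking $x_{m+1}=v$ and $c_{m+1}=c$ gives a ladder of height $m+1$. No colour outside the new set $K$ has entered $f(N)$, so (1) persists.

**Start.** If colour 2 is open, begin with the ladder of height 0. Otherwise run the selection with $m=0$ and $K=\{1,2\}$, omitting all mention of $t_{m+1}$. It gives a vertex $v$ with $f(v)=1$ and with $c=\varphi(uv)$ open. Apply $\rho_2$, swap the one-edge $(2,c)$-chain through $uv$, and interchange the names of colours 2 and $c$. Now 2 is open. The set $f(N)\setminus\{1,2\}$ has gained at most one element, so (1) holds.

The process reaches height $k$, where the selection contradicts Lemma 3.4. ∎

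## 4. Classes of tokens

Let $H$ be a $\Delta$-edge-colourable multigraph. Call two tokens *equivalent* if they are equal or have different colours in every colouring of $H$.

Distinct equivalent tokens are linked in every colouring, since otherwise a swap would give them the same colour. It follows that the relation is transitive, because two tokens of the same colour cannot both be linked to a third. We call its equivalence classes simply *classes*. A class has at most $\Delta$ tokens, and all tokens at one vertex lie in one class.

For a class $S$, let $V(S)$ be the set of vertices carrying its tokens. In a given colouring, an *$S$-colour* is the colour of a token of $S$. A token is *$S$-free* if it has an $S$-colour but is not in $S$. By definition, every token outside $S$ is $S$-free in some colouring.

An $S$-free token can be *moved* to any other $S$-colour by swapping its chain. This changes no token of $S$, since the two relevant tokens of $S$ are linked to each other. It also preserves the set of edges and tokens that have $S$-colours.

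**Lemma 4.1.** *No colouring contains any of the following, where $s\in V(S)$ and all the listed edges have $S$-colours:*

1. *an edge $sx$, where $x$ has an $S$-free token;*
2. *a path $syx$, where $s$ has at least two tokens and $x$ has an $S$-free token;*
3. *a path $syx$, where $x$ has two $S$-free tokens.*

Part 2 is analogous to the lemma of Kostochka and Stiebitz on four-vertex Kierstead paths [10, Theorem 3.3].

*Proof.* Let $\alpha$ be the colour of a token at $s$. In each case we find an $S$-colour $\beta$ such that the $(\alpha,\beta)$-chain from this token ends at $x$. This is impossible, since the chain must end at a token of $S$.

For part 1, move the free token to $\alpha$ and take $\beta=\varphi(sx)$.

For part 2, let $\alpha'$ be the colour of another token at $s$. Move the free token to $\alpha$ and then to the current colour of $yx$. Now $\varphi(yx)=\alpha$. Next move the token to $\alpha'$, and then to the current colour $\beta$ of $sy$. These two moves do not involve $\alpha$. The last one does not change $sy$, which lies on a chain joining two tokens of $S$. So $syx$ is the required chain.

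For part 3, move the first free token to $\alpha$ and then to the current colour $\beta$ of $sy$. As before, the latter move does not change $sy$. Move the second free token to $\alpha$ and then to the current colour of $yx$. These two moves do not involve $\beta$, and they give $\varphi(yx)=\alpha$. Again $syx$ is the required chain. ∎

Let $e$ be a critical edge of a class 2 graph $G$, and let $Y$ be a set of small vertices not incident with $e$. Say that $Y$ has *excess at most $p$ for $e$* if $|Y|-|f(Y)|\le p$ for every colouring of $G-e$ and every choice $f$ of missing colours.

**Lemma 4.2.** *Let $Y_1,Y_2$ be disjoint, possibly empty, sets of excess at most $p$ for $e$. There is a $\Delta$-edge-colourable multigraph $H=G-e+J$ with the following properties.*

- *$J$ is a matching of new edges, each inside $Y_1$ or $Y_2$, with at most $p$ inside each.*
- *For each $i$, the tokens at $Y_i\setminus V(J)$ lie in one class of $H$.*
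- *The tokens at the two ends of $e$ lie in one class of $H$.*

*Proof.* Choose a maximal matching $J$ of new edges, each inside $Y_1$ or $Y_2$, such that $G-e+J$ is colourable. Restricting a colouring to $G-e$ shows that each $Y_i$ contains at most $p$ of these edges. If two vertices of $Y_i\setminus V(J)$ ever missed a common colour, we could enlarge $J$. If the ends of $e$ ever missed a common colour, we could colour $G$. ∎

## 5. The global structure

For the rest of the paper, $G$ is as in Theorem 1. Put
$$k=\Delta(G_\Delta),\qquad \mu=17k,\qquad\text{so that }\ \Delta>235\mu .$$
Let $A$ be the set of vertices of degree $\Delta$ and $B$ the set of small vertices. Put
$$W(v)=N_G(v)\cap B,\qquad D=\sum_v(\Delta-d_G(v)).$$
By VAL, every vertex has at least two neighbours in $A$, and $\delta(G)\ge\Delta-k+1$. Also $\Delta-k\le|W(r)|\le\Delta$ for $r\in A$. As in [2], we compare the sets $W(r)$.

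**Proposition 5.1.** *The order $n$ is odd, $|A|\le\Delta+8\mu$, and $D\le\Delta+12\mu$. For all $r,r'\in A$,*
$$|W(r)\cap W(r')|\ge\Delta-7\mu\qquad\text{and}\qquad |B\setminus W(r)|\le10\mu .$$

*Proof.* We proceed in six steps.

**Step 1. If $r\in A$ and $s\in W(r)$, then $W(r)\setminus\{s\}$ has excess at most $8k-4$ for $rs$.**

We first describe a *shift at $v$* for an arbitrary edge $vw_0$. Colour $G-vw_0$, and choose missing colours $f$ on $B\setminus\{v,w_0\}$. Let $vw_1$ have a colour missing at $w_0$. While $w_i$ is small, for $i\ge1$, let $vw_{i+1}$ have colour $f(w_i)$. By the fan lemma, this gives distinct vertices and ends at some $w_j\in A$.

Give $vw_{i-1}$ the old colour of $vw_i$ for $1\le i\le j$, and uncolour $vw_j$. For $1\le i<j$, let $f'(w_i)$ be the old colour of $vw_i$. Elsewhere put $f'=f$. Then $f'$ is a choice of missing colours for the new colouring of $G-vw_j$. Since $f'(w_i)=f(w_{i-1})$ for $2\le i<j$, every $Y\subseteq B\setminus\{v,w_0\}$ satisfies
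$$|f'(Y)|\le |f(Y)|+1+|W(v)\setminus(Y\cup\{w_0\})|. \tag{2}$$

Now take $v=r$, $w_0=s$ and $Y=W(r)\setminus\{s\}$. The vertex $w_j$ has at most $k-1$ neighbours in $A\setminus\{r\}$. Theorem 2, with $(w_j,r)$ in place of $(r,u)$, gives $|Y|-|f'(Y)|\le8k-5$. The claim follows from (2).

**Step 2. If $r\in A$ and $s\in W(r)$, there is a colourable multigraph $H=G-rs+J$ with a class $S$ such that**
$$r,s\in V(S),\qquad |W(r)\cap V(S)|\ge\Delta-\mu .$$
**Here $J$ is a matching of at most $8k-4$ new edges inside $W(r)\setminus\{s\}$.**

Step 1 and Lemma 4.2 give $H$ and a class $S$ with
$$|W(r)\cap V(S)|\ge\Delta-k-1-2(8k-4)\ge\Delta-\mu.$$
In every colouring, at most $\mu$ colours are not $S$-colours. So some edge from $r$ to $V(S)$ has an $S$-colour. By Lemma 4.1(1), the token at $r$ is never $S$-free, and hence it lies in $S$. The tokens at $s$ are equivalent to it. Note that $s$ has at least two tokens.

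**Step 3. If $r\in A$ and $s\in W(r)$, then**
$$|W(v)\setminus W(r)|\le2\mu \tag{3}$$
**holds for $v=s$ and for all but at most $\mu$ neighbours $v$ of $s$.**

Take $H$ and $S$ from Step 2, fix a colouring, and put $m=\Delta-|S|\le\mu$. Inequality (3) is trivial for $v=r$. So it suffices to prove it when $v=s$, or when $sv$ is an edge of $G-rs$ with an $S$-colour.

Each vertex $x\in W(v)\setminus(W(r)\cup V(S))$ has a token in $H$. Choose one. For at most $m$ of these vertices, $vx$ does not have an $S$-colour. For the others, Lemma 4.1(1) or (2) shows that the chosen token does not have an $S$-colour.

Suppose that two of the latter tokens, at $x$ and $x'$, have the same colour $b$. Choose an $S$-colour $\alpha$ that is not on $vx$, on $vx'$, or (if $v\neq s$) on $sv$. One of the two tokens is not linked to the token of $S$ coloured $\alpha$. Swapping its $(\alpha,b)$-chain makes it $S$-free and leaves these edges unchanged, contradicting Lemma 4.1.

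Hence $|W(v)\setminus(W(r)\cup V(S))|\le2m$. Also $|V(S)\setminus W(r)|\le|S|-(\Delta-\mu)=\mu-m$. Adding the two bounds gives (3).

**Step 4. Clusters.**

Suppose that $r,r'\in A$ have a common neighbour $s\in B$. If $s$ has more than $2\mu$ neighbours in $A$, let $v$ be one of them that satisfies (3) for both $r$ and $r'$. Otherwise let $v=s$. In either case $|W(v)|\ge\Delta-k-2\mu$, so
$$|W(r)\cap W(r')|\ge|W(v)|-4\mu\ge\Delta-7\mu. \tag{4}$$

Since $\Delta-7\mu>\Delta/2$, having a common neighbour in $B$ is an equivalence relation on $A$. Each of its parts, together with that part's neighbours in $B$, is called a *cluster*. The clusters partition $V(G)$, and every edge between $A$ and $B$ lies inside a cluster. By (3) and (4),
$$|W(x)\setminus W(r)|\le9\mu\quad\text{if $x\in B$ and $r\in A$ lie in the same cluster.} \tag{5}$$

We will use the following observation twice.

> **(★)** Let $H=G-e+J$ be colourable, and let $S$ be a class with $|W(r)\cap V(S)|\ge\Delta-21\mu$ for some $r\in A$. In the cluster of $r$, no vertex of $A$ ever has an $S$-free token, and no vertex of $B$ ever has two.

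Indeed, at most $21\mu$ colours are not $S$-colours. By (4), each vertex of $A$ in the cluster has at least $\Delta-28\mu-1>21\mu$ edges to $V(S)$, so one of them has an $S$-colour. By (5), each vertex of $B$ in the cluster has at least $\Delta-k-30\mu>21\mu$ edges of $G-e$ to $A\cup V(S)$, so one of them has an $S$-colour. Lemma 4.1(1) and (3) now give (★).

**Step 5. There is only one cluster.**

Suppose not. Since $G$ is connected, some edge $e=v_1v_2$ joins two clusters. Its ends are both in $A$ or both in $B$. In the first case put $r_i=v_i$. In the second, let $r_i\in A$ be a neighbour of $v_i$. The sets $Y_i=W(r_i)\setminus\{v_i\}$ are disjoint.

We claim that each $Y_i$ has excess at most $10\mu$ for $e$. If $v_1,v_2\in A$, this follows from Theorem 2. Otherwise, a shift at $v_i$ gives a colouring of $G-v_ia$ with $a\in A$. By (4), at most $7\mu$ vertices of $Y_i$ lie outside $W(a)$. Step 1 therefore gives $|Y_i|-|f'(Y_i)|\le7\mu+8k-4$. By (2) and (3),
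$$|Y_i|-|f(Y_i)|\le 7\mu+8k-3+2\mu\le10\mu .$$

Lemma 4.2 now gives $H$ and classes $S_1,S_2$ with
$$|W(r_i)\cap V(S_i)|\ge\Delta-k-1-20\mu\ge\Delta-21\mu .$$
These classes are distinct, since a class has at most $\Delta$ tokens. Let $R$ be the class containing the tokens at $v_1$ and $v_2$.

If $v_1,v_2\in A$, then (★) shows that the token at $v_i$ lies in $S_i$. Thus $S_1=R=S_2$, a contradiction.

So $v_1,v_2\in B$, and each has at least two tokens. We claim that, for some $i$, two tokens of $R$ are $S_i$-free in one colouring. In every colouring, at least $\Delta-42\mu$ colours are both $S_1$-colours and $S_2$-colours. This proves the claim if $R\in\{S_1,S_2\}$.

Otherwise fix four tokens of $R$. Suppose that one of them, $g$, has a colour $b$ that is neither an $S_1$-colour nor an $S_2$-colour. Choose a colour $\alpha$ that is both, and that is on none of the four tokens. One of the two tokens of $S_1\cup S_2$ coloured $\alpha$ is not linked to $g$. Swap its $(\alpha,b)$-chain. The four tokens keep their colours, $g$ becomes $S_1$-free or $S_2$-free, and the status of the other three is unchanged. After at most four such swaps, each of the four tokens is $S_1$-free or $S_2$-free. The claim follows.

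Swapping the chain between two tokens of $R$ exchanges their colours and changes no other token. We can therefore place the two $S_i$-free tokens at $v_i$, contradicting (★).

**Step 6. Counting.**

Now (4) holds for all $r,r'\in A$. Fix $r\in A$, and put $W=W(r)$ and $U=B\setminus W$. Counting the edges between $A$ and $W$ gives $|A|(\Delta-7\mu)\le\Delta^2$. Hence $|A|\le\Delta+8\mu$.

Each vertex of $A$ has at most $7\mu$ neighbours in $U$. By (3), each vertex of $W$ has at most $2\mu$. By (5), each vertex of $U$ has at least $\Delta-10\mu$ neighbours in $A\cup W$. Thus
$$|U|(\Delta-10\mu)\le7\mu(\Delta+8\mu)+2\mu\Delta .$$
Since $\Delta\ge156\mu$, this gives $|U|\le10\mu$.

Take $H$ and $S$ from Step 2, for any $s\in W$. At most $11\mu$ vertices of $B$ lie outside $V(S)$. So by (★), every colouring has at most $11\mu$ tokens that are $S$-free. Choose a colouring with as many as possible. Since $|S|>11\mu$, some $S$-colour $\alpha$ is on exactly one token. The edges coloured $\alpha$ cover all vertices but one, so $n$ is odd.

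Suppose that a colour $b$ that is not an $S$-colour is on two tokens. One of them is not linked to the token coloured $\alpha$. Swapping its $(\alpha,b)$-chain increases the number of $S$-free tokens, a contradiction. Hence $H$ has at most $\Delta+11\mu$ tokens. It has exactly $D+2-2|J|$ tokens, so $D\le\Delta+12\mu$. ∎

## 6. Proof of Theorem 1

We follow a strategy going back to Chetwynd and Hilton [6]: remove a few matchings so that VAL eliminates a vertex. Theorem 2 will then give a contradiction in what remains.

Fix $r\in A$ and put $W=W(r)$. For each $a\in A\setminus\{r\}$, choose an edge from $a$ to $A\setminus\{r\}$, which is possible by VAL. Let $F$ be the set of chosen edges. Then
$$(|A|-1)/2\le|F|\le|A|.$$
Call a matching *admissible* if it avoids $F$ and covers every vertex except one vertex of $B$.

**Lemma 6.1.** *Let $G_t$ be obtained from $G$ by deleting $t\le2k$ disjoint admissible matchings, and suppose that $\Delta(G_t)\le\Delta-t$. Let $r,x,y$ be distinct. Suppose that, in $G$,*

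- *one of $x,y$ lies in $B$ and has at least $3|A|/5$ neighbours in $A$; and*
- *one of $x,y$ has at least $3\Delta/8$ neighbours in $B$.*

*Then $G_t-F-\{r,x,y\}$ has a perfect matching.*

*Proof.* Put $L=G_t-F$, $\Delta_t=\Delta-t$ and $\delta_0=\Delta-3k$. Then $\delta(L)\ge\delta_0$. Each vertex of $A$ has at least $\delta_0$ neighbours in $B$ in the graph $L$. Since $|B|\le\Delta+10\mu$, it is adjacent in $L$ to all but at most $11\mu$ vertices of $B$.

Suppose that the lemma fails. As $n$ is odd, Tutte's theorem gives a set $X\supseteq\{r,x,y\}$ such that $L-X$ has $q\ge|X|-1\ge2$ components.

For each component $C$, more than $11\mu$ vertices lie outside $C\cup X$. Otherwise $|X|\le q+1\le11\mu+2$, and a vertex in another component would have degree at most $22\mu+2<\delta_0$.

It follows that
$$A\subseteq X\qquad\text{or}\qquad |B\setminus X|\le22\mu .$$
Indeed, if both fail, then any two vertices of $A\setminus X$ have a common neighbour in $B\setminus X$. One component then contains $A\setminus X$ and all but at most $11\mu$ vertices of $B\setminus X$, which we have just excluded.

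In both cases, every component $C$ has $|C|\le\Delta_t$. In the first case, $|C|<|B|-11\mu\le\Delta-\mu$. In the second, $|X|\ge\Delta-k-22\mu$, so $|C|\le n-2|X|+2\le63\mu$.

Put $\operatorname{def}(Y)=\sum_{v\in Y}(\Delta_t-d_{G_t}(v))$, and let $e(\cdot)$ count edges of $G_t$. Write $V=V(G)$. Since $G_t$ is simple, each component satisfies
$$e(C,V\setminus C)+\operatorname{def}(C)\ge|C|(\Delta_t-|C|+1)\ge\Delta_t .$$
Let $\lambda$ be the number of edges of $F$ with both ends outside $X$. Summing over the components gives
$$\Delta_t(|X|-1)\le e(X,V\setminus X)+2\lambda+\operatorname{def}(V\setminus X).$$
Here $e(X,V\setminus X)=\Delta_t|X|-\operatorname{def}(X)-2e(X)$, and $\operatorname{def}(V)=D-t\le\Delta+12\mu$. Therefore
$$e(X)+\operatorname{def}(X)\le\Delta+6\mu+\lambda. \tag{6}$$

*Case 1: $A\subseteq X$.* Then $\lambda=0$. If $|X|<\delta_0$, each component has at least $\delta_0-|X|+1$ vertices, so
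$$|B|\ge(|X|-1)(\delta_0-|X|+1)\ge2(\delta_0-2),$$
which is false. Thus $n\ge|X|+q\ge2\delta_0-1$, and so $|A|\ge\Delta-11\mu$. Counting $F$ and the edges supplied by the first hypothesis gives
$$e(X)\ge\frac{|A|-1}{2}+\frac{3|A|}5-2k\ge\frac{11}{10}\Delta-13\mu .$$
By (6), $\Delta\le190\mu$, a contradiction.

*Case 2: $|B\setminus X|\le22\mu$.* Count the edges to $B\cap X$ from $r$ and from the vertex in the second hypothesis. This gives
$$e(X)\ge(\Delta-3k-22\mu)+(3\Delta/8-2k-22\mu)-1 .$$
Also $\operatorname{def}(X)\ge|B\cap X|-t\ge\Delta-3k-22\mu$, and $\lambda\le|A|\le\Delta+8\mu$. By (6),
$$19\Delta/8-67\mu\le2\Delta+14\mu .$$
Thus $\Delta\le216\mu$, again a contradiction. ∎

*Proof of Theorem 1.* Suppose that $G$ is not overfull. Since $n$ is odd and $2|E(G)|=\Delta n-D$, this means that $D\ge\Delta$.

**Choosing the matchings.** Let $u_1,\dots,u_\ell$ be the neighbours of $r$ in $A$, so that $\ell\le k$ and $|W|=\Delta-\ell$. The graph $G$ has $D$ tokens. Reserve one at each vertex of $W$. At least $\ell$ tokens remain. Choose $\ell$ of them, and let $z_1,\dots,z_\ell\in B$ be their vertices, with repetitions allowed.

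Each vertex of $A$ is non-adjacent to at most $7\mu$ vertices of $W$. Hence fewer than $18\mu$ vertices of $W$ have fewer than $3|A|/5$ neighbours in $A$. Choose distinct $w_1,\dots,w_\ell\in W\setminus\{z_1,\dots,z_\ell\}$, each with at least $3|A|/5$ neighbours in $A$.

For $i=1,\dots,\ell$ in turn, use Lemma 6.1 to delete admissible matchings as follows.

- If $|W(z_i)|<3\Delta/8$, then $z_i$ has more than $5\Delta/8-k\ge3|A|/5$ neighbours in $A$. Delete one matching that contains $ru_i$ and misses $z_i$.
- Otherwise delete two matchings. The first contains $ru_i$ and misses $w_i$. The second contains $rw_i$ and misses $z_i$.

No vertex $v$ is missed more than $\Delta-d_G(v)$ times, so the maximum degree hypothesis of Lemma 6.1 holds throughout.

Let $t\le2k$ be the number of deleted matchings, and put $\Delta'=\Delta-t$. Let $G'$ be the remaining graph and $Z$ the set of missed vertices. Then $|Z|\le2k$ and $\Delta(G')\le\Delta'$. Every vertex of degree $\Delta'$ in $G'$ lies in $A\cup Z$.

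**The remaining graph.** The graph $G'$ is not $\Delta'$-edge-colourable, since $G$ is class 2. By Vizing's theorem, it has a $\Delta'$-critical subgraph $G''$.

Each neighbour of $r$ in $G'$ lies in $W$ and has been missed only on account of unreserved tokens. It therefore has degree less than $\Delta'$. By VAL, $r\notin V(G'')$.

Every vertex of $W\setminus Z$ is adjacent to $r$ in $G'$. So each such vertex that lies in $G''$ has degree at most $\Delta'-2$ there. An elementary set contains at most $\Delta'/2$ vertices of such degree. Theorem 2, applied to $G''$, now gives the following.

> **(★★)** If $uv\in E(G'')$ and $v$ has at most $3k$ neighbours of degree $\Delta'$ in $G''$, then in $G''$ the vertex $u$ has at most $\Delta'/2+48k+7<\Delta-11\mu$ neighbours in $W\setminus Z$.

Suppose that some $u\in A$ has degree $\Delta'$ in $G''$. Then $G''$ contains all edges of $G'$ at $u$, including an edge $uv\in F$. The vertex $v\in A$ has at most $3k$ neighbours in $A\cup Z$. By Proposition 5.1, $u$ has at least $\Delta-7\mu-4k$ neighbours in $W\setminus Z$ in $G''$. This contradicts (★★).

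Hence the core of $G''$ lies in $Z$. So (★★) applies to every edge of $G''$, and VAL gives $\delta(G'')\ge\Delta'-2k\ge\Delta-4k$.

Choose $u\in V(G'')$, taking $u\in A$ if possible. In $G''$, it has at most $k$ neighbours in $A$, at most $10\mu$ in $B\setminus W$, and at most $2k$ in $Z$. It therefore has at least $\Delta-10\mu-7k\ge\Delta-11\mu$ neighbours in $W\setminus Z$. This contradicts (★★) and completes the proof. ∎
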